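# The local Leopoldt problem and cyclic ramification groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Leopoldt problem asks for which Galois extensions $L/K$ of $p$-adic fields the ring of integers of $L$, or one of its ideals, is free over its associated order. This holds if $L/K$ is weakly ramified or if $L$ is abelian over $\mathbf Q_p$. The known necessary conditions apply to special classes of extensions.

In this article, we give a necessary condition for arbitrary Galois extensions of an arbitrary $p$-adic field $K$. If an ideal of $L$ is projective over its associated order, then the second ramification group of $L/K$ has a cyclic subgroup whose index is bounded in terms of $K$ alone.

We also solve the problem up to bounded denominators. The failure of projectivity is bounded above and below by linear functions of the point at which the upper ramification groups become cyclic.

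## Introduction

Fix a finite extension $K$ of $\mathbf Q_p$, with ramification index $e$. If $L/K$ is a finite Galois extension with group $G$, then $L$ is free of rank $1$ over $K[G]$. Let $M$ be an ideal of $L$, by which we always mean a nonzero fractional ideal. The only order of $K[G]$ over which $M$ can be free is its *associated order*
$$\mathfrak A(M)=\{a\in K[G] : aM\subset M\}.$$
The *local Leopoldt problem* is to describe the extensions for which $\mathcal O_L$, or some other ideal, is free over its associated order (see [Bon00], [Bon07] and the survey [Tho10]). We use a weaker condition, and call $L/K$ a *Leopoldt extension* if some ideal of $L$ is projective over its associated order.

Let $G_i$ and $G^u$ be the ramification groups in the lower and upper numberings. The ring $\mathcal O_L$ is free over its associated order if $G_1=1$ (Noether), and more generally if $G_2=1$ (Johnston [Joh15]). It is also free if $L$ is abelian over $\mathbf Q_p$ (Leopoldt [Leo59] and Lettl [Let98]), in which case $G_1$ has a cyclic subgroup of index at most $2$. Further examples come from formal groups [Tay85] and from Galois scaffolds [BCE18]. Our main result (theorem 7.3) is that over a fixed base, weak ramification and cyclic ramification account for all Leopoldt extensions, up to bounded index.

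**Theorem A.** *There is a constant $N(K)$ such that if $L/K$ is a Leopoldt extension, then for some $i\geq 2$ the group $G_i$ is cyclic and $[G_2:G_i]\leq N(K)$.*

No assumption is made on $p$, on $G$, or on the tame part of $L/K$. Earlier obstructions to freeness concern:

- extensions of degree $p$ (Bertrandias and Ferton [BF72]);
- extensions of an absolutely unramified field that have cyclic inertia or are abelian (Bergé [Ber78], Burns [Bur91]);
- abelian $p$-extensions (Byott [Byo97]);
- totally ramified $p$-extensions satisfying further hypotheses (Bondarko [Bon00], [Bon02], [Bon07]).

Theorem A is an analogue for associated orders of Ullom's theorem [Ull70] that $G_2=1$ if some ideal is free over $\mathcal O_K[G]$.

The converse of theorem A fails already in degree $p$, where freeness depends on congruences satisfied by the break [BF72], and we do not give an exact criterion. We do get a necessary and sufficient condition once bounded denominators are allowed. Let the *defect* $\delta(L/K)$ be the least $p$-adic valuation of an element $c\in\mathcal O_K$ such that multiplication by $c$ on $\mathcal O_L$ factors through a free $\mathfrak A(\mathcal O_L)$-module. It measures an exponent, unlike the invariant of Del Corso, Ferri and Lombardo [DFL20], which is an index. Let
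$$\rho(L/K)=\frac1e\inf\{u>0 : G^u\text{ is cyclic}\},$$
and write $\lg$ for the real logarithm to the base $p$. The following combines theorems 5.4 and 6.1.

**Theorem B.** *If $L/K$ is any finite Galois extension and $\rho=\rho(L/K)$, then*
$$\frac{\rho}{4}-2\lg(\rho+3)-3\lg e-13\ \leq\ \delta(L/K)\ \leq\ 4\rho+2\lg e+16 .$$

The defect is therefore bounded on a family of Galois extensions of $K$ if and only if there is a $u$ such that $G^u$ is cyclic throughout the family. In a Leopoldt extension, $G^u$ is cyclic for $u>e(24\lg e+120)$, and the order of magnitude $e\lg e$ is optimal (corollary 7.1 and remark 7.5). Here is an application to infinite extensions (theorem 7.4).

**Theorem C.** *Let $K_\infty/K$ be a $p$-adic Lie extension whose inertia group has dimension $d$. If $d\leq 1$, then the defects of its finite Galois subextensions are bounded. If $d\geq2$, then they are unbounded, and some finite subextension is contained in no Leopoldt extension of $K$.*

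For the Lubin–Tate division fields $F_n$ of a field $F\neq\mathbf Q_p$, Byott [Byo97] had shown that the ring of integers of $F_{m+r}$ is not free over its associated order for $F_{m+r}/F_r$ when $m>r$. Theorem C also applies, for instance, to the division fields of elliptic curves without complex multiplication.

The lower bound in theorem B comes from two estimates that cover complementary cases. If the different grows slowly along the ramification filtration, then Lagrange interpolation on a Galois orbit shows that the associated order loses its denominators in a quotient of $G$. If it does not, then the logarithm allows us to compare $\mathcal O_L$ with $L^\times$, whose cohomology is given by local class field theory.

### Structure of the article

Sections 1 and 2 collect what we need about ramification and about the defect. The interpolation estimate is proved in section 3, and the one coming from class field theory in section 4. We combine them in section 5 to bound the defect from below, and we bound it from above in section 6. Theorems A and C are proved in section 7.

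## 1. Ramification groups

Let $\pi$ be a uniformizer of $K$, and let $k$ be its residue field, of cardinality $p^f$. The valuation $v$ is normalized by $v(p)=1$. If $F'/F$ is an extension of $p$-adic fields, then $e_F$ is the absolute ramification index of $F$, $\mathfrak d_{F'/F}$ is the different, and $D(F'/F)=v(\mathfrak d_{F'/F})$. We use the following standard facts (see chapters III and IV of [Ser79]).

- **(R1)** If $x\in F'$, then $v(\mathrm{Tr}_{F'/F}\,x)\geq v(x)+D(F'/F)-1$. If $K\subset F$, then $\mathrm{Tr}_{F'/F}(\mathfrak d_{F'/K}^{-1})=\mathfrak d_{F/K}^{-1}$.
- **(R2)** If $\{x_i\}$ is an $\mathcal O_F$-basis of an ideal $M$ of $F'$, then its dual basis $\{x_i^*\}$ for the trace form is a basis of $M^{-1}\mathfrak d_{F'/F}^{-1}$. If $g$ is an $F$-embedding of $F'$, then $\sum_i g(x_i)x_i^*$ equals $1$ if $g$ is the identity, and $0$ otherwise.
- **(R3)** We have $D(K/\mathbf Q_p)\leq 1+\lg e$. If $F'/F$ is tame, then $D(F'/F)=1/e_F-1/e_{F'}$.
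- **(R4)** The lower breaks of a Galois extension $F'/F$ are at most $e_{F'}/(p-1)$.
- **(R5)** If $F''/F$ is finite, then $\mathfrak d_{F'/F}$ multiplies the maximal order of $F'\otimes_F F''$ into $\mathcal O_{F'}\otimes_{\mathcal O_F}\mathcal O_{F''}$.

Let $L/K$ be a finite Galois extension with group $G$, and let $\rho=\rho(L/K)$. Let $Z$ be the largest cyclic group among the $G_i$ with $i\geq1$.

**Lemma 1.1.** *We have $|D(L^Z/K)-\rho|\leq1$.*

*Proof.* If $Z=G_1$, then $\rho=0$ and we apply (R3). Otherwise, the last upper break of $\overline G=G/Z$ is $e\rho$. If $w$ is its last lower break, then
$$eD(L^Z/K)=\frac1{|\overline G_0|}\sum_{i=0}^w(|\overline G_i|-1)=e\rho+\Big(1-\frac1{|\overline G_0|}\Big)-\frac{w}{|\overline G_0|},$$
and $w/|\overline G_0|\leq e$ by (R4). ∎

Since $G_1$ is a $p$-group, there is a chain
$$G_1=H_0\supset H_1\supset\cdots\supset H_n=1$$
of normal subgroups of $G_1$, with $[H_{j-1}:H_j]=p$, in which every $G_i$ with $i\geq1$ occurs. We fix such a chain. The $H_j$ need not be normal in $G$.

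Let $L_j=L^{H_j}$ and $e_j=e_{L_j}=p^je_0$, and let $m$ be the index for which $H_m=Z$. For $j\geq1$, let $w_j$ be the integer such that $G_{w_j+1}\subset H_j\subset H_{j-1}\subset G_{w_j}$. The sequence $(w_j)$ is nondecreasing. We set
$$\tau_j=w_j/e_j,\qquad T_j=(p-1)(\tau_1+\cdots+\tau_j).$$

**Lemma 1.2.** *Write $\mathcal O_{L_j}=\mathcal O_K[x]$. If $w\geq-1$, $g\in G_w\setminus G_{w+1}$ and $g\notin H_j$, then $v(gx-x)=(w+1)/e_j$.*

*Proof.* We repeat Tate's argument ([Ser79], IV, proposition 3), which does not require $H_j$ to be normal. Write $\mathcal O_L=\mathcal O_K[y]$, and let $P$ be the minimal polynomial of $y$ over $L_j$. The coefficients of $gP-P$ are divisible by $gx-x$, hence so is $(gP)(y)$. If $x=Q(y)$ with $Q\in\mathcal O_K[X]$, then $P$ divides $Q-x$, so that $(gP)(y)$ divides $x-gx$. Therefore $v(gx-x)=\sum_{h\in H_j}v(ghy-y)$.

Either $H_j\subset G_{w+1}$ or $G_{w+1}\subset H_j\subset G_w$. In both cases $gH_j\subset G_w\setminus G_{w+1}$, and each term of the sum equals $(w+1)/e_L$. ∎

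In particular, $L_j/L_{j-1}$ has break $w_j$, and $D(L_j/L_{j-1})=(p-1)(w_j+1)/e_j$. By (R3) and (R4), we have
$$T_j\leq D(L_j/K)\leq T_j+1\qquad\text{and}\qquad\tau_j\leq\frac1{p-1}.\tag{1}$$

**Lemma 1.3.** *If $j\leq m$, then $(n-j)-(T_n-T_j)\geq(T_m-T_j-1)/3$.*

*Proof.* Take $i\leq m-2$. The group $H_i$ is not cyclic, since either it contains a noncyclic ramification group, or $H_i/Z$ is elementary abelian of order at least $p^2$. Its Frattini subgroup therefore has index at least $p^2$.

By (R4), cyclic extensions of degree $p$ of $L_i$ have break at most $u_0=pe_i/(p-1)$. For $u>u_0$, the group $H_i^u$ is hence contained in the Frattini subgroup. It is also a member of our chain, so that $H_i^u\subset H_{i+2}$.

By lemma 1.2, the upper breaks of $L_{i+2}/L_i$ are $u_1=w_{i+1}$ and $u_2=w_{i+1}+(w_{i+2}-w_{i+1})/p$. They are at most $u_0$, and so
$$T_{i+2}-T_i=\frac{p-1}{e_i}\Big(\frac{u_1}{p^2}+\frac{u_2}{p}\Big)\leq1+\frac1p\leq\frac32 .$$
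A single step increases $T$ by at most $1$, by (1). It follows that $T_m-T_j\leq\frac34(m-j)+\frac14$ and that $T_n-T_m\leq n-m$. These two inequalities imply the lemma. ∎

## 2. The defect of a lattice

By a lattice, we mean an $\mathcal O_K[G]$-lattice $M$ in a free $K[G]$-module of rank $1$. Its defect $\delta(M)$ is the least valuation of an element $c\in\mathcal O_K$ for which there are finitely many $m_i\in M$ and $\mathcal O_K[G]$-linear maps $\phi_i:M\to\mathfrak A(M)$ with
$$cx=\sum_i\phi_i(x)\,m_i\qquad\text{for all }x\in M.\tag{2}$$
The $\phi_i$ extend to $K[G]$-linear maps, so they are $\mathfrak A(M)$-linear. By the dual basis lemma, $\delta(M)=0$ if and only if $M$ is projective over $\mathfrak A(M)$. We have $\delta(L/K)=\delta(\mathcal O_L)$.

If $a=\sum a_gg\in K[G]$ and $S\subset G$, let $a(S)=\sum_{g\in S}a_g$ and $a|_S=\sum_{g\in S}a_gg$. If $H$ is a subgroup of $G$, let $\epsilon_H=|H|^{-1}\sum_{h\in H}h$.

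**Lemma 2.1.** *Let $M$ and $M'$ be lattices.*

1. *If $bM\subset M'\subset M$ with $b\in\mathcal O_K$, then $|\delta(M)-\delta(M')|\leq2v(b)$.*
2. *If $K'/K$ is finite, then $\delta(\mathcal O_{K'}\otimes_{\mathcal O_K}M)=\delta(M)$.*
3. *If $H$ is normal in $G$, then the $\mathcal O_K[G/H]$-lattice $\epsilon_HM$ satisfies $\delta(\epsilon_HM)\leq\delta(M)$.*
4. *If $M=\mathrm{Ind}_H^GM_0$, then $\delta(M_0)\leq\delta(M)$.*

*Proof.* In item 1, we have $b\,\mathfrak A(M)\subset\mathfrak A(M')$, and (2) gives $b^2cx=\sum(b\phi_i(x))(bm_i)$ for $x\in M'$. The situation is symmetric since $bM'\subset bM\subset M'$.

An identity (2) exists if and only if $c$ kills the class of the identity in the cokernel of $\mathrm{Hom}_{\mathcal O_K[G]}(M,\mathfrak A(M))\otimes_{\mathcal O_K}M\to\mathrm{End}_{\mathcal O_K}(M)$. These constructions commute with flat base change, which gives item 2.

For item 3, multiply (2) by $\epsilon_H$, and note that the image of $\mathfrak A(M)$ in $K[G/H]$ preserves $\epsilon_HM$.

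In item 4, we have $a|_H\in\mathfrak A(M_0)$ for all $a\in\mathfrak A(M)$. Write $m_i=\sum_r r\,m_{i,r}$, where $r$ runs through representatives of $G/H$ and $m_{i,r}\in M_0$. Projecting (2) to $M_0$ gives $cx=\sum_{i,r}(\phi_i(x)r)|_H\,m_{i,r}$ for $x\in M_0$. ∎

For the behavior of associated orders under induction, see also [Ber78] and [Fer21]. Every ideal $M$ of $L$ has a multiple by a power of $\pi$ that lies between $p\mathcal O_L$ and $\mathcal O_L$, so that
$$|\delta(M)-\delta(L/K)|\leq2.\tag{3}$$

**Lemma 2.2.** *If $a\in\mathfrak A(\mathcal O_L)$, then $p\cdot a|_{G_1}\in\mathfrak A(\mathcal O_L)$.*

*Proof.* If $\{x_i\}$ is a basis of $\mathcal O_{L_0}$ over $\mathcal O_K$, then $a|_{G_1}(y)=\sum_ix_i^*\,a(x_iy)$ by (R2), and $v(x_i^*)>-1$ by (R3). ∎

## 3. Denominators in associated orders

In this section, $M$ is an ideal of $L$. Let $s_j$ be the least integer $s\geq0$ such that $\pi^sa(H_j)\in\mathcal O_K$ for all $a\in\mathfrak A(M)$. Since $\mathfrak A(M)$ is stable under left and right multiplication by $G$, we also have $\pi^{s_j}a(gH_jg')\in\mathcal O_K$ for $g,g'\in G$. In particular, $s_0\leq s_1\leq\cdots\leq s_n$.

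**Lemma 3.1.** *We have $s_j\leq eD(L_j/K)$.*

*Proof.* If $\{x_i\}$ is an $\mathcal O_K$-basis of $M\cap L_j$, then $a(H_j)=\sum_ia(x_i)x_i^*$ by (R2). Since $v(M\cap L_j)<v(M)+1/e_j$, we get $v(a(H_j))>-D(L_j/K)-1/e_j$. Both $v(K^\times)$ and $D(L_j/K)$ lie in $e_j^{-1}\mathbf Z$, so $v(a(H_j))\geq-D(L_j/K)$. ∎

We now show that these denominators decrease as the subgroup grows. A bar denotes reduction to the residue field, and $0^0=1$.

**Proposition 3.2.** *Let $j,w\geq1$ with $H_j\subsetneq G_w$, let $B\geq\max(1,2eD(L_j/K))$, and suppose that $s_j\geq1$. There is a homomorphism $\lambda:G_w\to\overline k$, with kernel $G_{w+1}H_j$, such that*
$$\sum_{g\in G_w/H_j}\overline{\pi^{s_j}a(gH_j)}\cdot\lambda(g)^\nu=0$$
*for all $a\in\mathfrak A(M)$ and all integers $\nu\geq0$ with $\nu+1\leq[G_w:H_j]/B$.*

*Proof.* Write $\mathcal O_{L_j}=\mathcal O_K[x]$, let $\varpi$ be a uniformizer of $L_j$, and let $\lambda(g)$ be the reduction of $(gx-x)/\varpi^{w+1}$. The group $G_w$ acts trivially on $\varpi^{w+1}\mathcal O_{L_j}/\varpi^{w+2}\mathcal O_{L_j}$, so $\lambda$ is a homomorphism. Its kernel is given by lemma 1.2.

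Let $R$ be a set of representatives of the nontrivial classes of $G/G_w$, and let
$$\ell(X)=\prod_{r\in R}\frac{X-rx}{x-rx},\qquad Q(X)=\ell(X)^{\nu+1}\Big(\frac{X-x}{\varpi^{w+1}}\Big)^\nu .$$
We first bound the coefficients of $Q$. Let $d=[G_w:H_j]$ and $\Delta=\sum_{r\in R}v(x-rx)$. By lemma 1.2, if $g\notin G_w$, then $v(gx-x)$ is less than $(w+1)/e_j$ and depends only on $gG_w$. Hence
$$D(L_j/K)=\sum_{gH_j\neq H_j}v(gx-x)\geq d\Delta+(d-1)\frac{w+1}{e_j}.$$
Since $\nu+1\leq d/B\leq d$, the coefficients of $Q$ have valuation at least
$$-(\nu+1)\Delta-\nu\,\frac{w+1}{e_j}\ \geq\ -\frac{\nu+1}{d}D(L_j/K)\ \geq\ -\frac1{2e}.$$

We next compute the values of $Q$ at the conjugates of $x$. If $g\in G_w$, then $\ell(gx)$ reduces to $1$ and $Q(gx)$ reduces to $\lambda(g)^\nu$. Suppose that $g\in rG_w$ with $r\in R$, and let $\eta=(w+1)/e_j-v(gx-x)>0$. The product of the $gx-r'x$, for $r'\in R\cup\{1\}$ different from $r$, has valuation $\Delta$. Therefore
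$$v(\ell(gx))=v(gx-rx)-v(gx-x)\geq\eta,$$
and $v(Q(gx))\geq(\nu+1)\eta-\nu\eta>0$.

Finally, let $y$ generate $M\cap L_j$. For each $l\geq0$, the element $a(yx^l)$ lies in $M$, so its valuation is greater than $v(y)-1/e_j\geq v(y)-1/(2e)$. It follows that
$$\sum_{g\in G/H_j}\pi^{s_j}a(gH_j)\cdot\frac{gy}{y}\cdot Q(gx)$$
has valuation greater than $s_j/e-1/e\geq0$. Each $gy/y$ is a unit, and it reduces to $1$ if $g\in G_w$. Reducing the sum gives the proposition. ∎

The case $\nu=0$ gives the following.

**Corollary 3.3.** *If $i<j$, if $H_i$ is one of the groups $G_w$, and if $p^{j-i}\geq2eD(L_j/K)$, then $s_i\leq\max(s_j-1,0)$.*

This is enough for theorem B. For theorem A, we also need to work inside a single large quotient $G_w/G_{w+1}$. As in the theory of BCH codes, we use the fact that a $k$-linear relation between powers implies its Frobenius conjugates.

**Lemma 3.4.** *Given integers $b,t\geq1$, there is an integer $r_0(b,t)$, depending also on $k$, with the following property. Let $V\subset\overline k$ be an $\mathbf F_p$-subspace of finite dimension $r\geq r_0(b,t)$. Let $\mu:V\to k$ be a function such that $\sum_{x\in V}\mu(x)x^\nu=0$ for $0\leq\nu<p^{r-b}$. Then $\sum_{x\in W}\mu(x)=0$ for every subspace $W\subset V$ of codimension at most $t$.*

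*Proof.* Let $d=t(p-1)$, choose a multiple $c$ of $f$ with $p^{c-b}\geq d$, and let $r_0=(d+2)c$. Let $\lambda_i(x)=x^{p^i}$. Any $r$ consecutive $\lambda_i$ form a basis of $V^*=\mathrm{Hom}_{\mathbf F_p}(V,\overline k)$, since a nonzero polynomial of degree at most $p^{r-1}$ cannot vanish on $V$.

For $0\leq l\leq d$, let $U_l$ be the span of $\lambda_{lc},\dots,\lambda_{lc+r-c-1}$, which has codimension $c$ in $V^*$. A monomial of degree at most $d$ in $\lambda_0,\dots,\lambda_{r-c-1}$ is a power $x^\nu$ with $\nu<p^{r-b}$, so it is orthogonal to $\mu$. Raising these relations to the power $p^{lc}$ fixes the values of $\mu$. Hence $\mu$ is orthogonal to every polynomial of degree at most $d$ in the elements of $U_l$.

By induction on $l$, the space $U_0\cap\cdots\cap U_l$ is spanned by $\lambda_{lc},\dots,\lambda_{r-c-1}$. Indeed, both $U_0\cap\cdots\cap U_{l-1}$ and $U_l$ are spanned by subsets of the basis $\lambda_{(l-1)c},\dots,\lambda_{(l-1)c+r-1}$. The intersection of all the $U_l$ thus has codimension $(d+1)c$, so that their annihilators are in direct sum.

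There is therefore a basis of $V^*$, with disjoint subsets $S_0,\dots,S_d$, such that $U_l$ is spanned by the complement of $S_l$. A monomial of degree at most $d$ in this basis avoids some $S_l$. Hence $\mu$ is orthogonal to all polynomials of degree at most $d$ in the elements of $V^*$. The characteristic function of $W$ is such a polynomial, since it is a product of at most $t$ functions $1-\xi^{p-1}$ with $\xi:V\to\mathbf F_p$ linear. ∎

**Corollary 3.5.** *Given integers $B,t\geq1$, there is an integer $\kappa(B,t)\geq1$, depending only on $K$, $B$ and $t$, with the following property. Suppose that $2eD(L/K)\leq B$, that $H_i$ is a subgroup of $G_2$ of index at most $p^t$, and that $j=i+\kappa(B,t)\leq n$. Then $s_i\leq\max(s_j-1,0)$.*

*Proof.* Choose $b\geq1$ with $p^b\geq B$, and let $\kappa(B,t)=r_0(b,t)+b$. We may assume that $s_j\geq1$. Let $w=w_{i+1}$, so that $G_{w+1}\subsetneq H_i\subset G_w\subset G_2$.

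If $G_{w+1}$ contains $H_j$ with index at least $p^b$, then we apply corollary 3.3 to $G_{w+1}$ and use the monotonicity of $(s_j)$. Otherwise, $V=G_w/G_{w+1}H_j$ has dimension $r\geq r_0(b,t)$, and $[G_w:H_j]/B\geq p^{r-b}$. Embed $V$ in $\overline k$ by $\lambda$. Given $a\in\mathfrak A(M)$, let $\mu$ send a coset $S\in V$ to the reduction of $\pi^{s_j}a(S)$. By proposition 3.2, lemma 3.4 applies to $\mu$ and $W=H_i/G_{w+1}H_j$. It shows that $\pi^{s_j}a(H_i)\in\pi\mathcal O_K$. ∎

## 4. The logarithm and the fundamental class

The next result says that the part of the ring of integers on which a high ramification group acts nontrivially is close to being projective over the group ring.

**Proposition 4.1.** *Let $F'/F$ be a Galois extension of $p$-adic fields whose group $\Gamma$ is a $p$-group. Let $C$ be a normal subgroup of $\Gamma$ of order $p$, contained in $\Gamma_w$ with $w\geq1$. Let $z=\sum_{h\in C}(1-h)$, and let $r\geq0$ be an integer such that $w/e_{F'}\geq p^{-r}$. There is a $\mathbf Z_p$-linear endomorphism $\theta$ of $\mathcal O_{F'}$ such that*
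$$p^{r+3}z=\sum_{g\in\Gamma}g\theta g^{-1}.$$

*Proof.* Let $A$ be the $p$-adic completion of $F'^\times$, and let $I$ be the augmentation ideal of $\mathbf Z_p[\Gamma]$. By local class field theory, there is an exact sequence
$$0\to A\to Y\to I\to0$$
of finitely generated $\mathbf Z_p[\Gamma]$-modules, with $Y$ cohomologically trivial. The module $Y$ is the completion of Tate's splitting module for the fundamental class (see §3.1 and §7.1 of [NSW08]). Completion preserves cohomological triviality here, because the kernel and cokernel of the completion map are uniquely $p$-divisible.

Write $Y=P_0/P_1$ with $P_0$ free of finite rank. The module $P_1$ is torsion free and cohomologically trivial, hence free ([Ser79], IX, §5).

The element $z$ is central and kills the trivial module $\mathbf Z_p$. It therefore kills $\mathrm{Ext}^1_{\mathbf Z_p[\Gamma]}(I,A)=\mathrm{Ext}^2_{\mathbf Z_p[\Gamma]}(\mathbf Z_p,A)$. The pushout of the above sequence by $z:A\to A$ is hence split, which means that $z$ extends to an equivariant map $Y\to A$.

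If $y\in F'^\times$ and $h\in C$, then $v(hy/y-1)\geq p^{-r}$. If $v(t)\geq p^{-r}$, then $v(\log(1+t))\geq-r$. We thus have equivariant maps
$$\alpha:\mathcal O_{F'}\to A,\quad x\mapsto\exp(p^2x),\qquad\qquad\gamma:A\to\mathcal O_{F'},\quad y\mapsto p^r\log(zy).$$
Since $z^2=pz$, we have $\gamma\circ z\circ\alpha=p^{r+3}z$, and this map factors through $Y$.

We have $\mathrm{Ext}^1_{\mathbf Z_p[\Gamma]}(\mathcal O_{F'},\mathbf Z_p[\Gamma])=\mathrm{Ext}^1_{\mathbf Z_p}(\mathcal O_{F'},\mathbf Z_p)=0$, so every equivariant map $\mathcal O_{F'}\to Y$ lifts to $P_0$. Therefore $p^{r+3}z$ factors through $P_0$. The identity of a free module has the form $\sum_gg\theta_0g^{-1}$, and the proposition follows. ∎

**Corollary 4.2.** *Let $1\leq j\leq n$. There exist $c\in\mathcal O_K$ with $v(c)\leq5-\lg(\tau_j/e)$, and finitely many $x_i\in\mathcal O_{L_j}$ and $y_i\in\mathfrak d_{L_j/K}^{-1}$, such that for all $t\in L_j$,*
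$$c\,(pt-\mathrm{Tr}_{L_j/L_{j-1}}t)=\sum_i\sum_{g\in G_1/H_j}\mathrm{Tr}_{L_j/K}(t\cdot gy_i)\,gx_i .$$

*Proof.* Apply proposition 4.1 to $L_j/L_0$, with $C=H_{j-1}/H_j$ and $r=\lceil-\lg\tau_j\rceil$. Let $\{\omega_l\}$ be a basis of $\mathcal O_K$ over $\mathbf Z_p$, and let $c_0$ generate $\mathfrak d_{K/\mathbf Q_p}$.

The endomorphism $\theta'=\sum_l\omega_l\circ\theta\circ(c_0\omega_l^*)$ of $\mathcal O_{L_j}$ is $\mathcal O_K$-linear, because $\sum x\omega_l\otimes\omega_l^*=\sum\omega_l\otimes x\omega_l^*$ for $x\in K$. Since $\sum\omega_l\omega_l^*=1$, we have $\sum_gg\theta'g^{-1}=cz$ with $c=c_0p^{r+3}$. The bound on $v(c)$ follows from (R3). It remains to write $\theta'(t)=\sum_i\mathrm{Tr}_{L_j/K}(ty_i)x_i$, where $\{x_i\}$ is a basis of $\mathcal O_{L_j}$. ∎

## 5. A lower bound for the defect

In this section, $\mathfrak d=\mathfrak d_{L/K}$ and $\mathrm{Tr}=\mathrm{Tr}_{L/K}$, and the integers $s_j$ are those attached to the ideal $\mathcal O_L$. For $x,y\in L$, let
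$$\langle x,y\rangle=\sum_{g\in G}\mathrm{Tr}(x\cdot gy)\,g\ \in K[G].$$
This is the standard duality, which is also the basis of Bondarko's study of associated orders [Bon00]. Every $K[G]$-linear map $L\to K[G]$ has the form $\langle\cdot,y\rangle$. The operators $\langle x,y\rangle$ and $\langle y,x\rangle$ on $L$ are adjoint for the trace form.

**Proposition 5.1.** *There exists $\beta\in\mathfrak d^{-1}$ such that $v(\mathrm{Tr}\,\beta)\leq\delta(L/K)+2$, and $\langle\beta,y\rangle\in\mathfrak A(\mathcal O_L)$ for all $y\in\mathfrak d^{-1}$.*

*Proof.* By (3), there is an identity (2) for $M=\mathfrak d^{-1}$ with $v(c)\leq\delta(L/K)+2$. Write $\phi_i=\langle\cdot,b_i\rangle$. The sum of the coefficients of $\langle x,b_i\rangle$ is $\mathrm{Tr}(x)\mathrm{Tr}(b_i)$, so taking traces in (2) gives $c=\sum_i\mathrm{Tr}(b_i)\mathrm{Tr}(m_i)$. As $\mathrm{Tr}(m_i)\in\mathcal O_K$, some $\beta=b_i$ satisfies $v(\mathrm{Tr}\,\beta)\leq v(c)$.

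If $y\in\mathfrak d^{-1}$, then $\langle y,\beta\rangle$ preserves $\mathfrak d^{-1}$, so its adjoint $\langle\beta,y\rangle$ preserves $\mathcal O_L$. The coefficient of $1$ in $\langle\beta,y\rangle$ is $\mathrm{Tr}(\beta y)$, which therefore lies in $\pi^{-s_n}\mathcal O_K$. This holds for all $y\in\mathfrak d^{-1}$, so $\beta\in\pi^{-s_n}\mathcal O_L$. By lemma 3.1, this ideal is contained in $\mathfrak d^{-1}$. ∎

We fix such a $\beta$, and let $\beta_j=\mathrm{Tr}_{L/L_j}\beta$. By (R1) and (1),
$$v(\mathrm{Tr}\,\beta)\geq v(\beta_j)+T_j-1.\tag{4}$$
We look for an index $j$ such that $T_j$ is large and $\beta_j$ is nearly integral.

**Lemma 5.2.** *If $1\leq j\leq n$, then $v(p\beta_j-\beta_{j-1})\geq\lg(\tau_j/e)-6$.*

*Proof.* Take $t=\beta_j$ in corollary 4.2. By (R1), we can write $y_i=\mathrm{Tr}_{L/L_j}\tilde y_i$ with $\tilde y_i\in\mathfrak d^{-1}$. If $g\in G_1$, then $\mathrm{Tr}_{L_j/K}(\beta_j\cdot gy_i)=\sum_{h\in H_j}\mathrm{Tr}(\beta\cdot gh\tilde y_i)$. Therefore
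$$c\,(p\beta_j-\beta_{j-1})=\sum_i\langle\beta,\tilde y_i\rangle|_{G_1}(x_i).$$
The right-hand side lies in $p^{-1}\mathcal O_L$ by proposition 5.1 and lemma 2.2. ∎

**Proposition 5.3.** *If $j<m$, then*
$$v(\mathrm{Tr}\,\beta)\geq\min\Big(T_j+\lg(\tau_{j+1}/e)-7,\ \ \frac{T_m-T_j}3-3\Big).$$

*Proof.* We have
$$\beta_j=p^{n-j}\beta-\sum_{i=j+1}^np^{i-j-1}(p\beta_i-\beta_{i-1}).$$
The sequence $p^i\tau_i=w_i/e_0$ is nondecreasing. By lemma 5.2, each term of the sum therefore has valuation at least $\lg(\tau_{j+1}/e)-6$. Since $\beta\in\mathfrak d^{-1}$, we also have $v(p^{n-j}\beta)\geq n-j-T_n-1$. The proposition now follows from (4) and lemma 1.3. ∎

**Theorem 5.4.** *We have $\delta(L/K)\geq\rho/4-2\lg(\rho+3)-3\lg e-13$.*

*Proof.* Let $T=T_m$. By lemma 1.1 and (1), we have $\rho-2\leq T\leq\rho+1$. If $T\leq4$, then the claimed bound is negative, so we assume that $T>4$. Let $B=\lceil2e(T+1)\rceil$, so that $2eD(L_j/K)\leq B$ for all $j\leq m$. We show that
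$$v(\mathrm{Tr}\,\beta)\geq T/4-\lg(eB^2)-8.\tag{5}$$

Call an index $j$ *marked* if $H_j$ is one of the groups $G_w$. The indices $0$ and $m$ are marked. If $j<j'$ are consecutive marked indices, then $w_{j+1}=\cdots=w_{j'}$. Summing a geometric series gives
$$T_{j'}-T_j\leq p\,\tau_{j+1}\leq2 .$$
Let $j_0$ be the first marked index with $T_{j_0}\geq T/4$, so that $T_{j_0}\leq T/4+2$. Let $j_1<j_2<\cdots$ be the following marked indices. If $t\leq B^2$ and $\tau_{j_l+1}<1/(pB^2)$ for all $l<t$, then
$$T/4\leq T_{j_t}\leq T/4+3<T.$$
In this case $j_t<m$, and $j_{t+1}$ is defined.

Suppose first that $\tau_{j_t+1}\geq1/(pB^2)$ for some $t<B^2$, and take the least such $t$. Proposition 5.3 with $j=j_t$ gives
$$v(\mathrm{Tr}\,\beta)\geq\min\big(T/4-\lg(peB^2)-7,\ T/4-4\big),$$
which implies (5).

Suppose now that there is no such $t$. Then $j_{B^2}<m$, and $s_{j_{B^2}}\leq B$ by lemma 3.1. Since $p^B\geq B$, corollary 3.3 applies to each pair $(j_{lB},j_{(l+1)B})$ with $0\leq l<B$. Hence $s_j=0$ for $j=j_0$. For all $y\in\mathfrak d^{-1}$, we then have
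$$\mathrm{Tr}_{L_j/K}(\beta_j\cdot\mathrm{Tr}_{L/L_j}\,y)=\langle\beta,y\rangle(H_j)\in\mathcal O_K .$$
By (R1), this implies that $\beta_j\in\mathcal O_{L_j}$. Now (4) gives $v(\mathrm{Tr}\,\beta)\geq T/4-1$, and (5) holds in this case too.

Finally, $B\leq2e(\rho+3)$, so that $\lg(eB^2)\leq3\lg e+2\lg(\rho+3)+2$. The theorem follows from (5) and proposition 5.1. ∎

## 6. An upper bound for the defect

We now compare $\mathcal O_L$, after an extension of scalars, with an order built from the idempotents of a cyclic group, as in Leopoldt's theorem.

**Theorem 6.1.** *We have $\delta(L/K)\leq4\rho+2\lg e+16$.*

*Proof.* Let $F=L^Z$, so that $L/F$ is a totally ramified cyclic $p$-extension. Let $U^i$ be the unit filtration of $F$. We have $(U^i)^p\subset U^{i+e_F}$ if $i\geq e_F$, with equality if $i>e_F$. Let $H\subset Z$ be the image of $U^{e_F}$ under the reciprocity map, and let $F'=L^H$. The group $H$ is characteristic in $Z$, hence normal in $G$.

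If $H'\subset H$, then the conductor-discriminant formula says that $e_FD(L^{H'}/F)$ is the mean of the conductors of the characters of $Z/H'$. In particular $D(F'/F)\leq1$, and $D(F'/K)\leq\rho+2$ by lemma 1.1.

Let $\chi$ be a character of $Z$ whose restriction to $H$ has order $p^l$. It is trivial on $U^{(l+1)e_F+1}$, and if $l\geq1$ it is nontrivial on $U^{le_F}$. Its conductor thus lies between $le_F$ and $(l+2)e_F$. The mean of $l$ over all $\chi$ is at least $v(|H|)-1$. Therefore
$$D(L/F)\geq v(|H|)-1\qquad\text{and}\qquad D(L^{H'}/F)\leq v([H:H'])+2.$$
Hence $D(L/L^{H'})\geq v(|H'|)-3$, so that $p^3\epsilon_{H'}$ preserves $\mathcal O_L$.

The maximal order of $\mathbf Q_p[H]$ is spanned over $\mathbf Z_p[H]$ by the $\epsilon_{H'}$. If $\mathfrak M$ is the maximal order of $F'[H]$, then (R5) implies that $p^3\mathfrak d_{F'/\mathbf Q_p}\mathfrak M\mathcal O_L\subset\mathcal O_L$.

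The ring $\mathfrak M$ is a product of discrete valuation rings, so $\mathfrak M\mathcal O_L\simeq\mathfrak M$. The lattice $M=\mathrm{Ind}_H^G(\mathfrak M\mathcal O_L)$ is thus isomorphic to $\mathcal O_{F'}[G]\cdot\mathfrak M$. This is an order, because $G$ normalizes $\mathfrak M$, and so $\delta(M)=0$.

The maximal order of $F'\otimes_KL$ is $\mathrm{Ind}_H^G\mathcal O_L$. Using (R5) again, we get
$$p^3\,\mathfrak d_{F'/\mathbf Q_p}\,\mathfrak d_{F'/K}\cdot M\ \subset\ \mathcal O_{F'}\otimes_{\mathcal O_K}\mathcal O_L\ \subset\ M .$$
The factor on the left has valuation at most $3+2(\rho+2)+1+\lg e$. The theorem follows from items 1 and 2 of lemma 2.1. ∎

## 7. The structure of Leopoldt extensions

We first record what theorem 5.4 says about Leopoldt extensions.

**Corollary 7.1.** *If $L/K$ is a Leopoldt extension, then $\rho(L/K)\leq24\lg e+120$.*

*Proof.* We have $\delta(L/K)\leq2$ by (3). If $\rho>120$, then $2\lg(\rho+3)\leq\rho/8$, and theorem 5.4 gives $\rho/8\leq3\lg e+15$. ∎

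This bounds the different of $L^Z/K$, but a bound on the different does not in general bound the order of $G_2$. For Leopoldt extensions, it does.

**Proposition 7.2.** *For each $D_0\geq0$, there is a constant $N(K,D_0)$ such that $|G_2|\leq N(K,D_0)$ for every Leopoldt extension $L/K$ with $D(L/K)\leq D_0$.*

*Proof.* Let $M$ be an ideal that is projective over its associated order, and let $(s_j)$ be the integers attached to $M$. Let $B=\lceil2eD_0\rceil+1$, and define $t_0=1$ and $t_{l+1}=t_l+\kappa(B,t_l)$. We assume that $|G_2|\geq p^{t_B}$ and derive a contradiction.

Write $G_2=H_{i_0}$. We have $s_{i_0+t_B}\leq B$ by lemma 3.1. Applying corollary 3.5 $B$ times gives $s_j=0$ for $j=i_0+1$.

Let $\Gamma=G_1/H_j$, and let $M'=\mathrm{Tr}_{L/L_j}M$, an ideal of $L_j$. We show that $M'$ is projective over $\mathcal O_K[\Gamma]$. Take an identity (2) for $M$ with $c=1$. For $r$ in a set of representatives of $G_1\backslash G$, let
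$$\phi_{i,r}(x)=\sum_{g\in\Gamma}\phi_i(x)(H_jgr)\cdot g .$$
Since $s_j=0$, this defines a map $M\to\mathcal O_K[\Gamma]$. It is $G_1$-equivariant, and $H_j$ acts trivially on its torsion-free target, so it factors through $M'$. Applying $\mathrm{Tr}_{L/L_j}$ to (2) gives
$$\mathrm{Tr}_{L/L_j}(x)=\sum_{i,r}\phi_{i,r}(x)\,\mathrm{Tr}_{L/L_j}(rm_i),$$
so $M'$ is projective by the dual basis lemma.

We conclude as in [Ull70]. Projectivity implies that $\mathrm{Tr}_{L_j/L_{j-1}}M'=M'\cap L_{j-1}$. If $M'$ is the $l$-th power of the maximal ideal of $L_j$, then these two ideals of $L_{j-1}$ have exponents
$$\Big\lfloor\frac{l+(w_j+1)(p-1)}p\Big\rfloor\qquad\text{and}\qquad\Big\lfloor\frac{l+p-1}p\Big\rfloor$$
([Ser79], V, §3, lemma 4). Since $H_{j-1}=G_2$, we have $w_j\geq2$, and so $w_j(p-1)\geq p$. The two exponents are therefore different, a contradiction. ∎

**Theorem 7.3.** *There is a constant $N(K)$ such that if $L/K$ is a Leopoldt extension, then for some $i\geq2$ the group $G_i$ is cyclic and $[G_2:G_i]\leq N(K)$.*

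*Proof.* If $G_2$ is cyclic, we take $i=2$. Otherwise $Z=G_i$ for some $i>2$, and the second ramification group of $L^Z/K$ is $G_2/Z$ by lemma 1.2.

If $M$ is an ideal of $L$, then $\epsilon_ZM$ is an ideal of $L^Z$. By item 3 of lemma 2.1, $L^Z/K$ is therefore a Leopoldt extension. We have $D(L^Z/K)\leq24\lg e+121$ by corollary 7.1 and lemma 1.1, so proposition 7.2 bounds $|G_2/Z|$ in terms of $K$. ∎

We now turn to theorem C, together with a global consequence.

**Theorem 7.4.** *Let $K_\infty/K$ be a $p$-adic Lie extension whose inertia group has dimension $d$.*

1. *The defects of the finite Galois subextensions of $K_\infty/K$ are bounded if and only if $d\leq1$.*
2. *If $d\geq2$, then some finite subextension is contained in no Leopoldt extension of $K$.*

*Moreover, let $E$ be an elliptic curve without complex multiplication over a number field $F$. For every $p$, there is an $r$ such that no finite Galois extension of $F$ containing $F(E[p^r])$ has a ring of integers that is locally free over its associated order.*

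*Proof.* Let $\Gamma=\mathrm{Gal}(K_\infty/K)$. By Sen's theorem [Sen72], the groups $\Gamma^u$ are open in the inertia group, and they form a basis of neighborhoods of $1$ in it. If $d\leq1$, then $\Gamma^u$ is procyclic for $u\gg0$. If $d\geq2$, then for every $u$ there is a finite quotient of $\Gamma$ in which the image of $\Gamma^u$ is not cyclic. The upper numbering is compatible with quotients, so item 1 follows from theorems 5.4 and 6.1, and item 2 from corollary 7.1.

At a place $\mathfrak p$ of $F$ above $p$, the image of inertia in $\mathrm{Aut}(T_pE)$ has dimension at least $2$ (appendix to chapter IV of [Ser68]). If $F'/F$ is Galois, then the $\mathfrak p$-adic completion of $\mathcal O_{F'}$ is induced from the ring of integers of a completion of $F'$. The last assertion hence follows from item 2 and from item 4 of lemma 2.1. ∎

**Remark 7.5.** A term proportional to $\lg e$ is needed in corollary 7.1. Let $F_r$ be the Lubin–Tate division fields of the unramified quadratic extension of $\mathbf Q_p$, and take $K=F_r$ and $L=F_{2r}$. By Taylor's theorem [Tay85], $\mathcal O_L$ is free over its associated order. Here $G\simeq(\mathbf Z/p^r\mathbf Z)^2$ and the ramification groups are the $p^iG$, so that $Z=1$. Since $D(L/K)=r$ and $e<p^{2r}$, lemma 1.1 gives $\rho\geq\frac12\lg e-1$.

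We have not determined the best slopes in theorem B.

**Question 7.6.** For fixed $K$, what are the limit points of $\delta(L/K)/\rho(L/K)$ as $\rho(L/K)\to\infty$?

## References

[BCE18] N. Byott, L. Childs and G. Elder, *Scaffolds and generalized integral Galois module structure*, Ann. Inst. Fourier 68 (2018).

[Ber78] A.-M. Bergé, *Arithmétique d'une extension galoisienne à groupe d'inertie cyclique*, Ann. Inst. Fourier 28 (1978).

[BF72] F. Bertrandias and M.-J. Ferton, *Sur l'anneau des entiers d'une extension cyclique de degré premier d'un corps local*, C. R. Acad. Sci. Paris 274 (1972).

[Bon00] M. Bondarko, *Local Leopoldt's problem for rings of integers in abelian $p$-extensions of complete discrete valuation fields*, Doc. Math. 5 (2000), 657–693.

[Bon02] M. Bondarko, *Local Leopoldt's problem for ideals in totally ramified $p$-extensions of complete discrete valuation fields*, Contemp. Math. 300 (2002).

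[Bon07] M. Bondarko, *Leopoldt's problem for Abelian totally ramified extensions of complete discrete valuation fields*, St. Petersburg Math. J. 18 (2007), 757–778.

[Bur91] D. Burns, *Factorisability and wildly ramified Galois extensions*, Ann. Inst. Fourier 41 (1991), 393–430.

[Byo97] N. Byott, *Galois structure of ideals in wildly ramified abelian $p$-extensions of a $p$-adic field, and some applications*, J. Théor. Nombres Bordeaux 9 (1997), 201–219.

[DFL20] I. Del Corso, F. Ferri and D. Lombardo, *How far is an extension of $p$-adic fields from having a normal integral basis?*, arXiv:2005.07932.

[Fer21] F. Ferri, *Leopoldt-type theorems for non-abelian extensions of $\mathbf Q$*, arXiv:2112.09525.

[Joh15] H. Johnston, *Explicit integral Galois module structure of weakly ramified extensions of local fields*, Proc. Amer. Math. Soc. 143 (2015).

[Leo59] H.-W. Leopoldt, *Über die Hauptordnung der ganzen Elemente eines abelschen Zahlkörpers*, J. Reine Angew. Math. 201 (1959).

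[Let98] G. Lettl, *Relative Galois module structure of integers of local abelian fields*, Acta Arith. 85 (1998).

[NSW08] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of number fields*, second edition, Springer, 2008.

[Sen72] S. Sen, *Ramification in $p$-adic Lie extensions*, Invent. Math. 17 (1972).

[Ser68] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.

[Ser79] J.-P. Serre, *Local fields*, Graduate Texts in Mathematics 67, Springer, 1979.

[Tay85] M. Taylor, *Formal groups and the Galois module structure of local rings of integers*, J. Reine Angew. Math. 358 (1985).

[Tho10] L. Thomas, *On the Galois module structure of extensions of local fields*, Publ. Math. Besançon (2010), 157–194.

[Ull70] S. Ullom, *Integral normal bases in Galois extensions of local fields*, Nagoya Math. J. 39 (1970).
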